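\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ho}{\mathrm H}
\newcommand{\EEE}{{\sf E}}
\newcommand{\DDD}{{\sf D}}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Xx}{\mathcal X}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tc}{{\sf c}}
\newcommand{\te}{{\sf e}}
\newcommand{\ts}{{\sf s}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
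\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vcd}{vcd}

\begin{document}

\title[The Hasse principle over two-dimensional real fields]
{The Hasse principle for simply connected groups over two-dimensional
real local and semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a real closed field, and let $F$ be a finite extension of
$k((x,y))$ or of $k((t))(x)$. We prove that a torsor under a simply connected
semisimple $F$-group is trivial if it is trivial over all real closures of $F$.
This settles the Hasse principle conjecture~II of Colliot-Th\'el\`ene and
Scheiderer for these fields. All groups are covered, including the trialitarian
ones and those of types $\EEE_6$, $\EEE_7$, $\EEE_8$.
We use real Galois cohomology of the stabilizers of facets in a building,
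together with patching. With the help of the $\Z/3\Z$-grading of $\EEE_8$,
we then classify all $F$-forms of $\EEE_8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a field of characteristic $0$, and let $G$ be a simply connected
semisimple $F$-group. Each ordering $v$ of $F$ has a real closure $F_v$, and we
obtain a localization map
\[
\Ho^1(F,G)\longrightarrow\prod_v \Ho^1(F_v,G).
\]
If this map is injective, then the classification of $G$-torsors over $F$ is
governed by real Galois cohomology, which can be computed explicitly.

For number fields the injectivity is the theorem of Kneser, Harder and
Chernousov. In 1996 Scheiderer \cite{Sch} proved it for all fields of virtual
cohomological dimension at most $1$, following work of Colliot-Th\'el\`ene
\cite{CT} on real curves. The \emph{Hasse principle conjecture II}, due to
Colliot-Th\'el\`ene and Scheiderer, predicts the same for virtual cohomological
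dimension at most $2$; see \cite{BP}. For fields without orderings this is
Serre's Conjecture~II. In 1998 Bayer-Fluckiger and Parimala \cite{BP} proved
the conjecture for the classical groups and for types ${\sf G}_2$ and
${\sf F}_4$. In 2003 Chernousov \cite{Ch} showed that the localization map has
trivial kernel for \emph{quasi-split} groups of types ${}^{3,6}\DDD_4$,
$\EEE_6$, $\EEE_7$. Over $\mathbb C((x,y))$, Serre's Conjecture II is known for
all groups; see Colliot-Th\'el\`ene, Gille and Parimala \cite{CGP}. To our
knowledge, the corresponding statement over $\R((x,y))$ has not been established.

In the present paper we prove the conjecture, for all $G$, over the finite
extensions of $k((x,y))$ and of $k((t))(x)$, where $k$ is real closed. We make
no assumption on the type, the Tits algebras, or the splitting field of $G$.
We do not prove the conjecture for arbitrary fields. In particular, our method
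does not reach function fields of real surfaces such as $\R(x,y)$.

One step of our proof resembles the scheme by which Borovoi, de Graaf and L\^e \cite{BGL}
classified the real trivectors in dimension $9$. One first decides whether an
orbit has a rational point. One then compares the rational orbits in it with
the Galois cohomology of the stabilizer, which is made accessible by a periodic
grading. We work with the orbits of facets in a Bruhat--Tits
building. The proof has three parts.
\begin{itemize}
\item Let $\kappa$ have virtual cohomological dimension at most $1$. Over
$\kappa((y))$ we show that the relevant orbit of facets has a rational point,
and that the class of the torsor in the cohomology of the stabilizer is
trivial. This gives the Hasse principle over $\kappa((y))$.
\item The same stabilizers give an approximation theorem for $G(\kappa((y)))$.
It holds for anisotropic groups as well, and it does not require $G$ to be a
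rational variety.
\item Approximation removes the obstruction to patching local trivializations
on a regular model of $F$.
\end{itemize}
Patching for torsors is due to Harbater, Hartmann and Krashen
\cite{HHK09,HHK15}. Colliot-Th\'el\`ene, Parimala and Suresh \cite{CPS} applied
it to simply connected groups over $p$-adic curves. Two ideas in the third part
are taken from earlier work. The control of the patching obstruction by
$R$-equivalence appears in \cite{CHHKPS} and in Gille and Parimala \cite{GPa}.
The use of loop torsors at the closed points of a model comes from \cite{GPa}.
Our contribution is the two statements over $\kappa((y))$, and the resulting
theorems over $F$.

Section \ref{sec:results} contains the results and a table of forms of
$\EEE_8$. Section \ref{sec:coh} collects the facts on Galois cohomology that we
need. Section \ref{sec:complete} is devoted to groups over $\kappa((y))$. In
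Section \ref{sec:proof} we prove the Hasse principle, and in Section
\ref{sec:E8} we classify the forms of $\EEE_8$.

\subsection{Notation and conventions}

All fields have characteristic $0$, and $k$ always denotes a real closed field.
We write $\Omega_F$ for the space of orderings of $F$, and $\vcd F$ for the
cohomological dimension of $F(\sqrt{-1})$. We identify an ordering $v$ with its
sign character $F^\times\to\{\pm1\}$. Reductive groups are connected, and
``simply connected'' includes ``semisimple''.

A torsor $X$ over $F$ is called \emph{locally trivial} if $X(F_v)\ne\emptyset$
for all $v\in\Omega_F$. This property is preserved by every extension $F'/F$,
because a real closure of $F'$ contains a real closure of $F$. It is also
preserved by Weil restriction along a finite extension.

\section{The results}\label{sec:results}

\subsection{The Hasse principle}

\begin{theorem}\label{t:main}
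Let $F$ be a finite extension of $k((x,y))$ or of $k((t))(x)$, and let $G$ be a
simply connected $F$-group. Then the map
\[
\Ho^1(F,G)\longrightarrow\prod_{v\in\Omega_F}\Ho^1(F_v,G)
\]
is injective. In particular, every locally trivial $G$-torsor is trivial.
\end{theorem}

\begin{corollary}\label{c:hens}
The same holds when $F$ is the field of fractions of an excellent henselian
local domain of dimension $2$ with real closed residue field.
\end{corollary}

For instance, the corollary applies to the field of germs of real meromorphic
functions at the origin of $\R^2$.

\subsection{The forms of $\EEE_8$}

Over a real closed field the simple Lie algebra of type $\EEE_8$ has three
forms. We denote the compact form by $\tc$, the form $\EEE_{8(-24)}$ by $\te$,
and the split form by $\ts$. An $F$-form thus has a \emph{real type}
$\rho\colon\Omega_F\to\{\tc,\te,\ts\}$.

\begin{definition}
A locally constant function $\rho\colon\Omega_F\to\{\tc,\te,\ts\}$ is
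\emph{admissible} if the following holds. Whenever $v_1v_2v_3v_4=1$ and
$\rho(v_1)=\rho(v_2)=\tc$, we have $\rho(v_3)=\rho(v_4)$.
\end{definition}

\begin{theorem}\label{t:E8}
Let $F$ be as in Theorem \ref{t:main}. The real type is a bijection from the
set of isomorphism classes of $F$-forms of $\EEE_8$ onto the set of admissible
functions.
\end{theorem}

Every form is obtained from a list $a$ of nine elements of $F^\times$ by the
construction in Subsection \ref{ss:grading}. Table \ref{tab} gives the $61$
forms over $k((x,y))$ whose real type depends only on the signs of $x$ and $y$.
The second column has the real types on the quadrants $(+,+)$, $(+,-)$,
$(-,+)$, $(-,-)$. The third column counts the forms obtained by permuting the
quadrants. The last column has a list $a$, up to squares, written as a
diagonal form.

\begin{table}[ht]
\caption{Forms of $\EEE_8$ over $k((x,y))$ with constant type on each quadrant}
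\label{tab}
\begin{tabular}{|r|c|r|l|}
\hline
No. & Real types & Number & Representative $a$\\
\hline
1 & $\tc\,\tc\,\tc\,\tc$ & 1 & $9\form{1}$\\
2 & $\tc\,\tc\,\te\,\te$ & 6 & $7\form{1}+2\form{x}$\\
3 & $\tc\,\tc\,\ts\,\ts$ & 6 & $5\form{1}+4\form{x}$\\
4 & $\tc\,\te\,\te\,\te$ & 4 & $6\form{1}+\form{x,y,xy}$\\
5 & $\tc\,\te\,\te\,\ts$ & 12 & $5\form{1}+2\form{x,y}$\\
6 & $\tc\,\ts\,\ts\,\te$ & 12 & $4\form{1}+\form{x,y}+3\form{xy}$\\
7 & $\tc\,\ts\,\ts\,\ts$ & 4 & $3\form{1}+2\form{x,y,xy}$\\
8 & $\te\,\te\,\te\,\te$ & 1 & $7\form{1}+2\form{-1}$\\
9 & $\te\,\te\,\te\,\ts$ & 4 & $5\form{1}+\form{-1,x,y,-xy}$\\
10 & $\te\,\te\,\ts\,\ts$ & 6 & $5\form{1}+2\form{-1,x}$\\
11 & $\te\,\ts\,\ts\,\ts$ & 4 & $4\form{1}+\form{-1,-1,x,y,xy}$\\
12 & $\ts\,\ts\,\ts\,\ts$ & 1 & $5\form{1}+4\form{-1}$\\
\hline
\end{tabular}
\end{table}

\section{Real Galois cohomology}\label{sec:coh}

\subsection{Orbits and stabilizers}

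The following result is the basic tool of \cite{BGL}.

\begin{proposition}[{\cite[I.5.4, Corollary 1 of Proposition 36]{Se}}]
\label{p:orbits}
Let $\Gamma$ be a profinite group, $B$ a $\Gamma$-group, and $A\subseteq B$ a
$\Gamma$-subgroup. The orbits of $B^\Gamma$ in $(B/A)^\Gamma$ are in bijection
with $\ker[\Ho^1(\Gamma,A)\to\Ho^1(\Gamma,B)]$.
\end{proposition}

\subsection{Fields of virtual cohomological dimension one}

\begin{theorem}[Scheiderer \cite{Sch}]\label{t:sch}
Let $\vcd\kappa\le1$, and let $Y$ be a homogeneous space of a connected linear
algebraic $\kappa$-group. If $Y(\kappa_u)\neq\emptyset$ for all
$u\in\Omega_\kappa$, then $Y(\kappa)\ne\emptyset$.
\end{theorem}

For a torus $T$ over a field $L$, let $RT(L)\subseteq T(L)$ be the subgroup of
the elements that are $R$-equivalent to $1$. It is functorial in $T$ and in $L$.
We recall three facts from Colliot-Th\'el\`ene and Sansuc \cite{CS}.
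\begin{enumerate}
\item[(T1)] There is an exact sequence $1\to S\to Q\to T\to1$ of $L$-tori with
$Q$ quasi-trivial and $S$ flasque. For every extension $L'/L$, the image of
$Q(L')$ in $T(L')$ is $RT(L')$.
\item[(T2)] A flasque torus that splits over a cyclic extension has trivial
$\Ho^1$.
\item[(T3)] If $T$ splits over an extension of degree dividing $n$, then
$T(L)^n\subseteq RT(L)$.
\end{enumerate}

\begin{lemma}\label{l:tori}
If $\vcd\kappa\le1$, then $RT(\kappa)=T(\kappa)$ for every $\kappa$-torus $T$.
\end{lemma}

\begin{proof}
Take $S$ and $Q$ as in (T1). By (T2) we have $\Ho^1(\kappa_u,S)=1$ for all
$u\in\Omega_\kappa$. Hence $\Ho^1(\kappa,S)=1$ by Theorem \ref{t:sch}, and
$Q(\kappa)$ maps onto $T(\kappa)$.
\end{proof}

\subsection{Loop torsors}

Let $H$ be a linear algebraic group, not necessarily connected, over a field
$k'$. Set $\Lambda=k'[y_1^{\pm1},y_2^{\pm1}]$. A class in $\Ho^1(\Lambda,H)$ is
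a \emph{loop class} if it comes from a cocycle $\pi_1(\Lambda)\to H(\overline{k'})$.
In particular, a class induced from a finite $k'$-subgroup of $H$ is a loop class.

\begin{theorem}[Gille and Pianzola {\cite[Theorem 8.1]{GPi}}]\label{t:loop}
Restriction is a bijection from the set of loop classes in $\Ho^1(\Lambda,H)$
onto $\Ho^1\big(k'((y_1))((y_2)),H\big)$.
\end{theorem}

\section{Gradings and stabilizers of facets}\label{sec:complete}

In this section $L=\kappa((y))$ with $\vcd\kappa\le1$. We write
$O=\kappa[[y]]$. Let $L^{\nr}$ be the maximal unramified extension of $L$, with
valuation ring $O^{\nr}$. Set
$\Gamma=\Gal(L^{\nr}/L)=\Gal(\overline\kappa/\kappa)$.

\subsection{The building}

Let $G$ be a simply connected $L$-group. The groups $G(L^{\nr})$ and $\Gamma$
act on the building of $G$ over $L^{\nr}$. The \emph{type} of a facet is the
set of nodes of the affine Dynkin diagram that occur among its vertices. A face
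of a given facet is determined by its type. We use the following results of
Bruhat and Tits \cite[\S5]{BT2}, \cite[\S3]{BT3}; see also \cite{KP}.
\begin{enumerate}
\item[(B1)] The orbits of $G(L^{\nr})$ on the set of facets are the sets of
facets of a given type.
\item[(B2)] There are $\Gamma$-stable facets. Each of them is a face of a
maximal $\Gamma$-stable facet, and the maximal ones are conjugate under $G(L)$.
\item[(B3)] The stabilizer in $G(L^{\nr})$ of a $\Gamma$-stable facet $f$ is
$\Pp_f(O^{\nr})$, where $\Pp_f$ is a smooth affine $O$-model of $G$ with
connected fibres. Let $M_f$ be the reductive quotient of its special fibre.
The map $\Ho^1(\Gamma,\Pp_f(O^{\nr}))\to\Ho^1(\kappa,M_f)$ is bijective.
\item[(B4)] The facets having $f$ as a face correspond $\Gamma$-equivariantly
to the parabolic subgroups of $M_f$ over $\overline\kappa$. The facets of one
type correspond to one conjugacy class.
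\item[(B5)] The subgroups $\Pp_f(O)$, for $\Gamma$-stable $f$, generate $G(L)$.
\end{enumerate}
These statements remain true over the fields between $L$ and $L^{\nr}$, which
are henselian.

\begin{remark}
If $G$ is split, then $\Lie M_f$ is the degree zero part of a periodic grading
of the split Lie algebra; see Reeder and Yu \cite{RY}. For example, the
$\Z/3\Z$-grading of $\EEE_8$ used in \cite{BGL} belongs to a vertex with
$M_f=\SL_9/\mu_3$.
\end{remark}

\subsection{The Hasse principle over a complete field}

\begin{proposition}\label{p:local}
Every locally trivial torsor under a simply connected $L$-group $G$ is trivial.
\end{proposition}

\begin{proof}
Let $X$ be such a torsor. The field $L^{\nr}$ has cohomological dimension $1$,
so $X$ is given by a cocycle $z\colon\Gamma\to G(L^{\nr})$. The building of the
twisted group ${}_zG$ is the building of $G$ with the twisted action
$\gamma*p=z_\gamma\cdot\gamma(p)$. By (B1), the two actions of $\Gamma$ agree
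on types.

For $u\in\Omega_\kappa$, let $\Gamma_u=\Gal(\overline\kappa/\kappa_u)$, and let
$L_u\subset L^{\nr}$ be its fixed field. Then $L_u(\sqrt{-1})=L^{\nr}$, whence
$\vcd L_u\le1$. By Theorem \ref{t:sch} we have $X(L_u)\ne\emptyset$. Thus
\begin{equation}\label{e:cob}
\text{the restriction of $z$ to $\Gamma_u$ is a coboundary in $G(L^{\nr})$.}
\end{equation}

Choose a $\Gamma$-stable facet $f$, and let $\tau$ be its type. We first show
that the orbit of $f$ has a fixed point for the twisted action. By (B2) for
${}_zG$, there is a facet $f'$ that is stable under the twisted action of
$\Gamma$. Let $\tau'$ be its type, and let $M'$ be the corresponding reductive
$\kappa$-group. The type $\tau\cup\tau'$ is $\Gamma$-stable. By (B4), the facets
of this type having $f'$ as a face are the $\overline\kappa$-points of a
$\kappa$-variety $Y$ of parabolic subgroups of $M'$.

Let $u\in\Omega_\kappa$. By \eqref{e:cob}, the twisted action of $\Gamma_u$
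stabilizes a facet of type $\tau$. By (B2) over $L_u$, the maximal facets
stable under this action all have the same type, which therefore contains both
$\tau$ and $\tau'$. One of them has $f'$ as a face. Its face of type
$\tau\cup\tau'$ is a $\kappa_u$-point of $Y$. Theorem \ref{t:sch} now gives a
$\kappa$-point of $Y$. The face of type $\tau$ of the corresponding facet is
stable under the twisted action of $\Gamma$, as required.

By (B1) we may replace $z$ by a cohomologous cocycle and assume that this face
is $f$. Then $z$ takes values in the stabilizer $A=\Pp_f(O^{\nr})$.

Again let $u\in\Omega_\kappa$, and consider the untwisted action. Two
$\Gamma_u$-stable facets of type $\tau$ are faces of maximal $\Gamma_u$-stable
facets. By (B2) they are conjugate under $G(L_u)$. Hence Proposition
\ref{p:orbits} shows that
\[
\Ho^1(\Gamma_u,A)\longrightarrow\Ho^1(\Gamma_u,G(L^{\nr}))
\]
has trivial kernel. In view of \eqref{e:cob}, the class of $z$ in
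$\Ho^1(\Gamma_u,A)$ is trivial. So the image of $z$ in $\Ho^1(\kappa,M_f)$ is
locally trivial. Since $M_f$ is connected, this image is trivial by Theorem
\ref{t:sch}. By (B3), the class of $z$ is trivial.
\end{proof}

\subsection{Approximation}

\begin{proposition}\label{p:approx}
Let $D\subset L$ be a dense subfield, and let $G$ be a simply connected
$D$-group. Then $G(D)$ is dense in $G(L)$.
\end{proposition}

\begin{proof}
Let $C$ be the closure of $G(D)$ in $G(L)$. Since $G$ is unirational, there are
an open neighbourhood $V$ of $0$ in an affine space and a $D$-morphism
$\varphi\colon V\to G$ that is smooth at $0$, with $\varphi(0)=1$. As $V(D)$ is
dense in $V(L)$, the subgroup $C$ is open.

We claim that
\begin{equation}\label{e:RT}
RT(L)\subseteq C\quad\text{for every $L$-torus $T\subseteq G_L$.}
\end{equation}
We may assume that $T$ is maximal. The map
$(h,a)\mapsto\Ad(h)a$ from $C\times(\Lie T)(L)$ to $(\Lie G)(L)$ is a submersion
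at the points where $a$ is regular. Hence there are $h\in C$ and a regular
$a\in(\Lie T)(L)$ with $\Ad(h)a\in(\Lie G)(D)$. The torus $T'=hTh^{-1}$ is the
centralizer of this element, so it is defined over $D$. Take a quasi-trivial
$D$-torus $Q\to T'$ as in (T1). Since $Q(D)$ is dense in $Q(L)$, we obtain
$RT'(L)\subseteq C$. Conjugating by $h^{-1}$ proves \eqref{e:RT}.

By (B5) it suffices to show that $\Pp_f(O)\subseteq C$ for every
$\Gamma$-stable facet $f$. Let $P^+$ be the kernel of $\Pp_f(O)\to M_f(\kappa)$.
It is open in $G(L)$. It is also an inverse limit of groups of $\kappa$-points
of unipotent groups, and hence it is uniquely divisible. Let $n$ be the order
of the automorphism group of the root system of $G$. Let $g\in P^+$ be an
element whose centralizer is a maximal torus $T$. Write $g=g_1^n$ with
$g_1\in P^+$. Then $g_1$ commutes with $g$, so $g_1\in T(L)$. By (T3) and
\eqref{e:RT} we have $g\in C$. Such elements $g$ are dense in $P^+$, and
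therefore $P^+\subseteq C$.

It remains to show that $C\cap\Pp_f(O)$ maps onto $M_f(\kappa)$. The group
$M_f(\kappa)$ is Zariski dense in $M_f$, so each of its elements is a product
of two regular semisimple ones. It is therefore generated by the groups
$T_0(\kappa)$, where $T_0$ runs over the $\kappa$-tori of $M_f$. Such a torus
lifts to the special fibre of $\Pp_f$. Since $\Pp_f$ is smooth and affine and
$O$ is complete, it lifts further to a subtorus
$T_0\times_\kappa O$ of $\Pp_f$. By Lemma \ref{l:tori} and \eqref{e:RT},
\[
T_0(\kappa)=RT_0(\kappa)\subseteq RT_0(L)\subseteq C.
\]
This subgroup lies in $\Pp_f(O)$ and maps onto $T_0(\kappa)\subseteq M_f(\kappa)$,
which completes the proof.
\end{proof}

\section{Proof of the Hasse principle}\label{sec:proof}

\subsection{Patching}

We set $z=1/x$ and consider the fields
\[
E=k((t))(x),\quad E_1=\Frac k[x][[t]],\quad E_2=k((z,t)),\quad
E_{12}=k((z))((t)).
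\]
Then $E_{12}$ contains $E_1$ and $E_2$, and it is the $t$-adic completion of
$E_2$. Its residue field $k((z))$ has virtual cohomological dimension $1$.

By a \emph{model} of $E$ we mean a scheme $\Xx$ obtained from $\PP^1_{k[[t]]}$
by finitely many blow-ups at closed points. For a point $P$ of its closed
fibre, closed or not, let $E_P$ be the field of fractions of the completed
local ring at $P$. We use the following results of Harbater, Hartmann and
Krashen.
\begin{enumerate}
\item[(P1)] We have $E_1\cap E_2=E$. Let $H$ be a linear algebraic $E$-group.
Any two $H$-torsors over $E_1$ and $E_2$ that become isomorphic over $E_{12}$
come from an $H$-torsor over $E$. See \cite[\S5]{HH} and
\cite[Theorem 2.3]{HHK15}.
\item[(P2)] Let $Z$ be an $E$-variety with $Z(E_P)\neq\emptyset$ for all points
$P$ of the closed fibre of a model $\Xx$. Then there is a finite morphism
$\Xx\to\PP^1_{k[[t]]}$ with the following property. If $E'\subseteq E$ is the
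function field of the target, and $E'_1,E'_2$ are its patches as above, then
$Z$ has points in $E\otimes_{E'}E'_1$ and in $E\otimes_{E'}E'_2$. See
\cite[Propositions 5.8 and 3.3]{HHK15} and \cite[Lemma 6.2]{HH}.
\end{enumerate}

\begin{proposition}\label{p:patch}
Let $G$ be a simply connected $E$-group. Then
\[
G(E_{12})=G(E_1)\cdot G(E_2).
\]
Consequently, a $G$-torsor that has points over $E_1$ and over $E_2$ is trivial.
\end{proposition}

\begin{proof}
We first show that $G(E_1)\cdot G(E_2)$ contains a neighbourhood of $1$. The
argument is the successive approximation of \cite[\S2]{HHK09}.

Choose an open neighbourhood $V$ of $0$ in $\mathbb A^N_E$ and an $E$-morphism
$\varphi\colon V\to G$ such that $\varphi(0)=1$ and $d=d\varphi_0$ is
surjective. Identify a neighbourhood of $1$ in $G(E_{12})$ with a neighbourhood
of $0$ in $(\Lie G)(E_{12})$ by a $t$-adic analytic chart whose differential
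is the identity. In this chart
\[
\varphi(a)\varphi(b)=d(a+b)+r(a,b),
\]
where $r$ is a convergent power series without terms of degree $\le1$.

Splitting each coefficient of a series in $t$ gives
\[
E_{12}=xk[x]((t))\oplus k[[z]]((t)).
\]
The summands lie in $E_1$ and $E_2$, and the projections do not increase the
$t$-adic norm. Composing them with a linear section of $d$, we obtain an
additive map
\[
(\Lie G)(E_{12})\longrightarrow E_1^N\times E_2^N,\qquad e\mapsto(a(e),b(e)),
\]
such that $d(a(e)+b(e))=e$ and $\|a(e)\|,\|b(e)\|\le c\|e\|$ for a constant $c$.
On a sufficiently small ball around $0$, and for any $e_0$ in this ball, the map
$e\mapsto e_0-r(a(e),b(e))$ is a contraction. Its fixed point $e$ satisfies
$\varphi(a(e))\varphi(b(e))=e_0$. The two factors lie in $G(E_1)$ and $G(E_2)$,
because $\varphi$ is defined over $E$.

Now let $g\in G(E_{12})$ be arbitrary. By Proposition \ref{p:approx} with
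$D=E_2$, there is $p\in G(E_2)$ such that $gp^{-1}$ lies in this neighbourhood
of $1$. Hence $g\in G(E_1)\cdot G(E_2)$.

Finally, let $X$ be a right $G$-torsor with points $x_j\in X(E_j)$ for $j=1,2$.
Write $x_2=x_1g_1g_2$ with $g_j\in G(E_j)$. Then $x_1g_1=x_2g_2^{-1}$ lies in
$X(E_1)\cap X(E_2)$. Since $X$ is affine, this intersection is $X(E)$ by (P1).
\end{proof}

\subsection{The closed points of a model}

\begin{definition}
A \emph{test field} is an extension of $E$ of one of the following two kinds,
where $\Xx$ is any model.
\begin{enumerate}
\item[(a)] The field $E_P$, for a generic point $P$ of the closed fibre of $\Xx$.
\item[(b)] The field $k'((y_1))((y_2))\supset E_P$, for a closed point $P$ of
$\Xx$ with residue field $k'$ and a regular system of parameters $y_1,y_2$ of
the completed local ring at $P$.
\end{enumerate}
\end{definition}

In case (a) the residue field is the function field of a curve over $k$. In
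case (b) it is $k'((y_1))$ with $[k':k]\le2$. Thus Proposition \ref{p:local}
applies to every test field.

Moreover, \emph{every test field contains $E_1$ or $E_2$ as an $E$-subalgebra}.
Indeed, let $P_0$ be the image of $P$ in $\PP^1_{k[[t]]}$. Blowing up commutes
with completion, so $E_{P_0}\subseteq E_P$. If $P_0$ is the point $z=t=0$, then
$E_{P_0}=E_2$. Otherwise the completed local ring at $P_0$ contains $k[x][[t]]$.

\begin{proposition}\label{p:test}
Let $G$ be a simply connected $E$-group. A $G$-torsor $X$ that has a point over
every test field is trivial.
\end{proposition}

\begin{proof}
Let $G_0$ be the split form of $G$ over $k$, and set $H=G_0\rtimes\Aut(G_0)$.
Then $H$-torsors classify the pairs consisting of a form of $G_0$ and a torsor
under this form. Let $\xi\in\Ho^1(E,H)$ be the class of $(G,X)$, and let $\xi'$
be the class of $G$ with the trivial torsor. Thus $\xi'$ is the image of $\xi$
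under the endomorphism $H\to\Aut(G_0)\hookrightarrow H$. The torsor $X$ has a
point over an extension of $E$ if and only if $\xi$ and $\xi'$ become equal
over this extension.

The identity component of $H$ is split semisimple, and $H$ is defined over $\Z$.
By Chernousov, Gille and Reichstein \cite[Theorem 1.2]{CGR}, there is a finite
$k$-subgroup $S\subset H$ such that $\Ho^1(E,S)\to\Ho^1(E,H)$ is surjective.
Choose an $S$-torsor $Y$ inducing $\xi$. By embedded resolution of curves on a
regular surface, there is a model $\Xx$ such that $Y$ extends to the complement
of a divisor with strict normal crossings.

Let $P$ be a closed point of $\Xx$. Write its completed local ring as
$k'[[y_1,y_2]]$, where the divisor is contained in $y_1y_2=0$. By Abhyankar's
lemma, the inclusion
\[
\Lambda=k'[y_1^{\pm1},y_2^{\pm1}]\subset k'[[y_1,y_2]][1/y_1y_2]
\]
induces an isomorphism of fundamental groups. So $Y$, restricted to $E_P$,
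comes from an $S$-torsor over $\Lambda$. It follows that over $E_P$ both $\xi$
and $\xi'$ come from loop classes over $\Lambda$. These classes become equal
over the test field $k'((y_1))((y_2))$. By Theorem \ref{t:loop} they are equal
over $\Lambda$, and hence over $E_P$. Thus $X(E_P)\ne\emptyset$.

At the generic points $P$ of the closed fibre we have $X(E_P)\neq\emptyset$ by
hypothesis. Take $E'\subseteq E$ as in (P2). The Weil restriction $R_{E/E'}X$
is a torsor under the simply connected group $R_{E/E'}G$, and it has points
over $E'_1$ and $E'_2$. By Proposition \ref{p:patch} it has an $E'$-point, that
is, $X(E)\ne\emptyset$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
The twisted forms of $G$ are simply connected. By twisting, it therefore
suffices to show that every locally trivial torsor $X$ under every simply
connected group $G$ is trivial. By Weil restriction we may assume that $F=E$ or
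that $F=k((z,t))=E_2$.

Let $F=E$. By Proposition \ref{p:local}, the torsor $X$ has a point over every
test field. By Proposition \ref{p:test} it is trivial.

Let $F=E_2$. We first descend $G$ to $E$. The group $G$ corresponds to a torsor
under $\Aut(G_0)$ over $E_2$. By Theorem \ref{t:loop}, the restriction of this
torsor to $E_{12}$ comes from the ring $k[z^{\pm1},t^{\pm1}]$, which is
contained in $E_1$. By (P1) there is a simply connected $E$-group $G'$ with
$G'_{E_2}\simeq G$.

By Proposition \ref{p:local}, the torsor $X$ is trivial over $E_{12}$. Using
(P1) again, we obtain a $G'$-torsor $X'$ over $E$ that is trivial over $E_1$
and isomorphic to $X$ over $E_2$. Let $L$ be a test field. If $L$ contains
$E_1$, then $X'(L)\ne\emptyset$. If $L$ contains $E_2$, then $X'_L\simeq X_L$
is locally trivial, and $X'(L)\ne\emptyset$ by Proposition \ref{p:local}. By
Proposition \ref{p:test} the torsor $X'$ is trivial, and so is $X$.
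\end{proof}

\begin{proof}[Proof of Corollary \ref{c:hens}]
Let $A$ be the given ring, with residue field $k$. Since $A$ is an excellent
henselian domain, its completion $\widehat A$ is a domain. By Cohen's theorem
$\widehat A$ is finite over a subring $k[[x,y]]$. By Theorem \ref{t:main}, a
locally trivial torsor over $\Frac A$ has a point over $\Frac\widehat A$. By
Artin approximation for excellent henselian local rings \cite{Po}, it has a
point over $\Frac A$. Injectivity again follows by twisting.
\end{proof}

\section{Classification of the forms of $\EEE_8$}\label{sec:E8}

Let $F$ be as in Theorem \ref{t:main}. If $F$ has no orderings, then that
theorem shows that every form of $\EEE_8$ is split. So we assume that
$\Omega_F\ne\emptyset$, and we set $K=F(\sqrt{-1})$.

\subsection{The $\Z/3\Z$-grading}\label{ss:grading}

Let $\g$ be the split Lie algebra of type $\EEE_8$ over $\Q$, with split
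maximal torus $T\subset\Aut(\g)$. As in \cite{BGL}, we use the grading
\[
\g=\textstyle\bigwedge^3(\Q^9)^*\oplus\mathfrak{sl}_9\oplus\bigwedge^3\Q^9 .
\]
The roots are $\varepsilon_i-\varepsilon_j$ and
$\pm(\varepsilon_i+\varepsilon_j+\varepsilon_l)$, with distinct indices. The
diagonal torus of $\SL_9$ maps onto $T$ with kernel $\mu_3$.

Let $\sigma$ be the semilinear involution of $\g_K$ obtained by composing
conjugation with the Chevalley involution. Its fixed algebra is compact at all
orderings, and $\sigma\Ad(b)\sigma=\Ad(\bar b^{-1})$ for $b\in T(K)$. For a
diagonal matrix $a=(a_1,\dots,a_9)\in\SL_9(F)$, let $\g(a)$ be the fixed algebra
of the semilinear involution $\Ad(a)\sigma$. It is an $F$-form of $\g$.

\begin{lemma}\label{l:types}
Let $q$ be the number of $a_i$ that are negative at $v\in\Omega_F$. The real
type of $\g(a)$ at $v$ is $\tc$ if $q=0$, it is $\te$ if $q=2,6$, and it is
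$\ts$ if $q=4,8$.
\end{lemma}

\begin{proof}
The noncompact part of a Cartan decomposition has dimension equal to the number
of roots that are negative on $a$. This number is
\[
2q(9-q)+2q\binom{9-q}{2}+2\binom q3 .
\]
For $q=0,2,4,6,8$ it equals $0,112,128,112,128$. The corresponding dimensions
for $\tc,\te,\ts$ are $0,112,128$.
\end{proof}

\begin{lemma}\label{l:all}
Every $F$-form of $\g$ is isomorphic to some $\g(a)$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:main} for the field $K$, which has no orderings, the form
splits over $K$. So it is given by a semilinear involution $\sigma'$ of $\g_K$.
The Weil restriction to $F$ of the variety of Borel subgroups is rational.
Hence there is a Borel $K$-subgroup $B$ opposite to $\sigma'(B)$. After
conjugation we may assume that $B\cap\sigma'(B)=T$.

Then $\sigma'$ interchanges the positive and the negative roots. Since $\EEE_8$
has no diagram automorphisms, it acts on the roots as $-1$. Thus
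$\sigma'=\Ad(b)\sigma$ with $b\in T(K)$, and $\sigma'^2=1$ gives $b\in T(F)$.
Conjugation by $\Ad(b)$ replaces $b$ by $b^3$, and $b^3$ is the image of a
diagonal matrix in $\SL_9(F)$.
\end{proof}

\subsection{The admissible functions}

The \emph{signature} of a diagonal quadratic form over $F$ is a function
$\Omega_F\to\Z$. Since $K$ has cohomological dimension $2$, we have $I^3K=0$,
whence $I^3F=2I^2F$; see \cite[\S35]{EKM}. Thus the space of orderings
$\Omega_F$ has stability index at most $2$. We use the following consequences
of the theory of Br\"ocker and Marshall; see \cite[\S3.4 and \S\S4.1--4.3]{Ma}.
\begin{enumerate}
\item[(M1)] Every locally constant function $\Omega_F\to4\Z$ is a signature.
\item[(M2)] Let $s$ be a signature. For a subspace $Y\subseteq\Omega_F$, let
$d_Y(s)$ be the least dimension of a form with signature $s$ on $Y$. Then
$d_{\Omega_F}(s)$ is the maximum of $d_Y(s)$ over the finite connected subspaces
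$Y$. This is the isotropy theorem.
\item[(M3)] A finite connected subspace $Y$ is either a point $v$, in which
case $d_Y(s)=|s(v)|$, or a group extension by $\Z/2\Z$ of a space of stability
index at most $1$. In the second case $Y$ is partitioned into pairs $\{v,v'\}$,
the character $vv'$ is the same for all pairs, and
\[
d_Y(s)=\max_{\{v,v'\}}\tfrac12|s(v)+s(v')|+\max_{\{v,v'\}}\tfrac12|s(v)-s(v')| .
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:E8}]
The group $\Aut(\g)$ is simply connected. By Theorem \ref{t:main}, a form is
therefore determined by its real type.

By Lemma \ref{l:all} every form is some $\g(a)$, and by Lemma \ref{l:types} its
real type $\rho$ is locally constant. Suppose that $v_1v_2v_3v_4=1$ and
$\rho(v_1)=\rho(v_2)=\tc$. Then all $a_i$ are positive at $v_1$ and at $v_2$.
Hence each $a_i$ has the same sign at $v_3$ and at $v_4$, and
$\rho(v_3)=\rho(v_4)$. Thus $\rho$ is admissible.

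Conversely, let $\rho$ be admissible. Set $s(v)=9,5,1$ according as
$\rho(v)=\tc,\te,\ts$. By (M1), the function $s$ is the signature of a form of
odd dimension. We claim that $d_Y(s)\le9$ for every finite connected subspace
$Y$. This is clear for a point, so let $Y$ be partitioned into pairs as in (M3).

A pair on which $s$ avoids the value $9$ contributes at most $5$ to the first
maximum and at most $2$ to the second. If all pairs are of this kind, then
$d_Y(s)\le7$. Otherwise some pair has values $(9,m)$. Any two pairs form a
quadruple with product $1$, so we can apply admissibility. If $m=9$, then $s$
is constant on every pair, and $d_Y(s)=9$. If $m\in\{5,1\}$, then every pair on
which $s$ takes the value $9$ has values $(9,m)$. The two maxima are then
$(9+m)/2\ge5$ and $(9-m)/2\ge2$, and again $d_Y(s)=9$. This proves the claim.

By (M2), after adding hyperbolic planes, we obtain a form
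$\form{a_1,\dots,a_9}$ with signature $s$. At each ordering it has $0$, $2$ or
$4$ negative entries, so $a_1\cdots a_9$ is positive at all orderings. Dividing
$a_9$ by this product, we may assume that $a\in\SL_9(F)$. By Lemma
\ref{l:types}, the form $\g(a)$ has real type $\rho$.
\end{proof}

\begin{example}
Let $F=k((x,y))$, and let $\rho$ depend only on the signs of $x$ and $y$. Four
orderings with product $1$ either lie in four different quadrants, or fall into
two pairs with each pair in one quadrant. The second case imposes no condition
on $\rho$. The first case does occur, for the four orderings induced from
$k((x))((y))$.

Hence $\rho$ is admissible unless it is compact on exactly three quadrants, or
it is compact on exactly two and takes different values on the other two. The
numbers of admissible functions with $0$, $1$, $2$, $4$ compact quadrants are
$16$, $32$, $12$, $1$. This gives the $61$ forms of Table \ref{tab}. The
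representatives in the table are checked by Lemma \ref{l:types}.
\end{example}

\end{document}
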